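\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=1.25in, bottom=1.25in, left=1.0in, right=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{BrooksTheorem}{Brooks' Theorem}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ex}{\operatorname{exc}}

\title{Brooks' Theorem down to half the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that $\chi(G) \leq \max\{\omega^*(G), \Delta_2(G), \ceil{\Delta(G)/2}+1\}$ whenever $\Delta(G) \geq 3$. Here $\Delta_2$ is Stacho's parameter and $\omega^*$ is the clique number with Ore graphs counted as cliques. The last term is best possible, and we list the Ore graphs that are needed. For graphs with $\Delta_2 \leq t$, where $t \geq 3$, we show that $t$-colorability can be decided in polynomial time if $\Delta \leq 2t-2$ and is NP-complete once $\Delta = 2t-1$ is allowed.
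\end{abstract}
\maketitle

\section{Introduction}
Brooks \cite{Brooks} showed that, apart from odd cycles, only cliques prevent a graph from being colored with $\Delta$ colors.

\begin{BrooksTheorem}
If $\Delta \geq 3$, then $\chi \leq \max\{\omega, \Delta\}$.
\end{BrooksTheorem}

Put $\Delta_2(G) = \max_{xy \in E(G)} \min\{d(x), d(y)\}$. Stacho \cite{Stacho} proved that $\chi \leq \Delta_2 + 1$, and that deciding whether $\chi \leq \Delta_2$ is NP-complete for each fixed $\Delta_2 \geq 3$. So a Brooks-type theorem for $\Delta_2$ must involve $\Delta$ as well. Rabern \cite{Rabern} proved that
\begin{equation}\label{old}
\chi \leq \max\left\{\omega, \Delta_2, \tfrac56(\Delta+1)\right\}
\end{equation}
when $\Delta \geq 3$, and the work in \cite{KRS, Partitioning} lowers the constant to $\frac34$. A construction in \cite{Rabern} shows that the constant cannot be less than $\frac23$ if cliques are to be the only obstruction. Those examples, however, are just two cliques glued together. We prove that gluing cliques accounts for every obstruction down to the constant $\frac12$, and no further.

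\begin{defn}
To \emph{split} a vertex $z$ is to replace it by two nonadjacent vertices whose neighborhoods partition $N(z)$ into two nonempty sets. To \emph{compose} $G_1$ with a disjoint graph $G_2$, delete an edge $xy$ of $G_1$, split a vertex of $G_2$, and identify its two halves with $x$ and $y$. For $k \geq 4$, the \emph{$k$-Ore graphs} are the graphs built from copies of $K_k$ by compositions. Let $\omega^*(G)$ be the largest $k$ such that $G$ contains $K_k$ or a $k$-Ore graph.
\end{defn}

\noindent A $k$-Ore graph has chromatic number $k$, so $\omega \leq \omega^* \leq \chi$.

\begin{MainTheorem}
If $\Delta \geq 3$, then
\[\chi \leq \max\left\{\omega^*, \Delta_2, \ceil{\frac{\Delta}{2}} + 1\right\}.\]
\end{MainTheorem}

The last section shows that the third term cannot be lowered for any $\Delta \geq 5$. We can also say exactly which Ore graphs matter.

\begin{defn}
Fix $t \geq 3$. To \emph{expand} a vertex is to split it and join both halves to a new $K_{t-1}$. For $2 \leq a \leq t-2$, form $S_{t,a}$ as follows. Join $K_{t-2}$ to three independent vertices $x_0, x_1, x_2$. Then, for each $i \in \mathbb{Z}_3$, add a new $K_t$ with $a$ of its vertices joined to $x_i$ and the other $t-a$ joined to $x_{i+1}$.
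\end{defn}

\begin{thm}\label{List}
Let $t \geq 3$ and let $G$ satisfy $\Delta_2 \leq t$ and $\Delta \leq 2t-2$. Then $G$ is $(t+1)$-critical if and only if it arises from $K_{t+1}$ or from some $S_{t,a}$ by a (possibly empty) sequence of expansions.
\end{thm}

\noindent This locates the exact point at which Stacho's problem becomes hard.

\begin{thm}\label{Dichotomy}
Let $t \geq 3$. For graphs with $\Delta_2 \leq t$ and $\Delta \leq D$, deciding whether $\chi \leq t$ takes polynomial time if $D \leq 2t-2$, even when $t$ is part of the input. It is NP-complete for every fixed $t$ and $D \geq 2t-1$.
\end{thm}

\noindent Below $2t-2$ the list of obstructions is finite.

\begin{cor}\label{Small}
Let $t \geq 3$ and let $s \geq 1$ be real. A graph with $\Delta_2 \leq t$, $\Delta \leq 2t-2-s$ and $\chi > t$ contains $K_{t+1}$ or a $(t+1)$-Ore graph built from at most $(t-2)/s$ copies of $K_{t+1}$.
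\end{cor}

Taking $s = (t-1)/2$ gives $\chi \leq \max\{\omega, \Delta_2, \floor{(2\Delta+5)/3}\}$ for $\Delta \geq 3$, which contains \eqref{old}. That special case needs little beyond Lemmas \ref{KY} and \ref{Kernel} below, which are known. Our contribution is the range from $\frac23$ to $\frac12$.

The case $t=3$ of our results is essentially a theorem of Postle \cite{Postle}, which we use. For $t \geq 4$, the critical graphs with $\Delta_2 \leq t$ and $\Delta = t+1$ were determined in \cite{KK, DeltaCritical, KRS}. Kostochka and Yancey \cite{KY1} reproved this by playing their bound on the size of critical graphs against a kernel argument, and Kierstead and Rabern \cite{KR} developed the idea further. We start from the same two inequalities. The new step is Theorem \ref{Stability}, which describes the graphs for which the kernel inequality is nearly tight. Its proof borrows from \cite{KY1, KY2} the device of identifying vertices or adding edges and then passing to a critical subgraph. It ends by $2$-coloring the vertices of high degree, an idea that also appears, in connection with $5$-Ore graphs, in \cite[Lemma 6.1]{BK}.

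\section{Passing to critical graphs}
Fix $t \geq 3$. From now on a \emph{coloring} is a proper $t$-coloring and an \emph{Ore graph} is a $(t+1)$-Ore graph. A graph is \emph{critical} if it is $(t+1)$-critical, that is, it has no coloring but all its proper subgraphs do. We write $|G|$ and $\size{G}$ for the numbers of vertices and edges.

\begin{defn}
A vertex is \emph{high} if its degree exceeds $t$ and \emph{low} otherwise. A graph is \emph{tame} if $\Delta \leq 2t-2$ and its high vertices are independent. The \emph{excess} of $G$ is $\ex(G) = \sum_v (d(v) - t)$.
\end{defn}

The high vertices are independent exactly when $\Delta_2 \leq t$, and subgraphs of tame graphs are tame. So the Main Theorem will follow once we show that tame critical graphs are Ore graphs.

Critical graphs have minimum degree at least $t$. By Gallai's theorem \cite{Gallai}, any set of low vertices in a critical graph induces a graph whose blocks are cliques and odd cycles. A composition of two critical graphs is critical provided the second graph becomes colorable when its vertex is split, and all Ore graphs are critical; see \cite{KY2}. We need two more known results.

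\begin{lem}[Kostochka and Yancey \cite{KY1, KY2}]\label{KY}
If $G$ is critical, then
\[t \ex(G) \geq (t-2)(|G| - t - 1),\]
with equality if and only if $G$ is an Ore graph. If $t \geq 4$ and $G$ is not an Ore graph, then $t\ex(G) > (t-2)(|G| - t + 1)$.
\end{lem}
\begin{proof}
With $k = t+1$, they prove that $(k+1)(k-2)|G| - 2(k-1)\size{G}$ equals $k(k-3)$ for Ore graphs and is at most $y_k = \max\{2k-6, k^2-5k+2\}$ for all other critical graphs. This quantity is $(t-2)|G| - t\ex(G)$. Now $y_k < k(k-3) = (t+1)(t-2)$, and $y_k < (t-1)(t-2)$ when $t \geq 4$.
\end{proof}

\begin{lem}[Kierstead and Rabern \cite{KR}]\label{Kernel}
Let $G$ be critical and let $A$ and $Y$ be disjoint vertex sets, not both empty, with all vertices of $Y$ low. If $J \subseteq Y$ and $A \cup J$ is independent, then
\[|Y| > \sum_{a \in A} \bigl(t - 1 - |N(a) \setminus Y|\bigr) + \sum_{v \in J} |N(v) \cap Y|.\]
\end{lem}
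\begin{proof}
The Main Lemma of \cite{KR} says the following. Let $F$ be a nonempty graph and $f\colon V(F) \to \mathbb{N}$ with $f \leq d_F+1$. If some independent set meets at least $\sum_v (d_F(v) + 1 - f(v))$ edges of $F$, then $F$ has a nonempty induced subgraph $F'$ that is $(f + d_{F'} - d_F)$-choosable.

If our inequality fails, then $F = G[A \cup Y]$ has an independent set, namely $A \cup J$, meeting at least $\sum_{v \in V(F)} (d_G(v) + 1 - t)$ of its edges. Replace $F$ by a minimal nonempty induced subgraph with this property. Then $|F| \geq 2$, and minimality gives $d_F(v) > d_G(v) + 1 - t$ for all $v \in V(F)$. So we may take $f = t - d_G + d_F$. Now any coloring of $G - V(F')$ extends to $G$, a contradiction.
\end{proof}

\begin{defn}
Let $D = K_{t+1} - xy$ be an induced subgraph of $G$. To \emph{contract} $D$ is to delete the low vertices of $D - \{x,y\}$ and identify $x$ with $y$. If all vertices of $D - \{x,y\}$ are low, then $D$ is a \emph{diamond} with \emph{ends} $x$ and $y$.
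\end{defn}

\begin{lem}\label{Contract}
Let $G'$ come from $G$ by contracting $D$.
\begin{enumerate}
\item $G'$ is colorable if and only if $G$ is.
\item If $G$ is tame, then so is $G'$.
\item If $G$ is critical and $D$ is a diamond, then $G'$ is critical, $G$ is an expansion of $G'$, and $\ex(G') = \ex(G) - (t-2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Every coloring of $D$ gives $x$ and $y$ the same color. Conversely, when $x$ and $y$ have the same color, the deleted vertices can be colored greedily. This proves (1).

For (2), only the new vertex $z$ needs checking. If $x$ or $y$ is high, then $D$ is a diamond and $d(z) \leq d(x) + d(y) - 2(t-1)$. This is at most $t$ if just one of them is high. If both are, then it is at most $2t-2$ and all neighbors of $z$ are low. If $x$ and $y$ are low, then each has at most one neighbor outside $D$ and at most one vertex of $D - \{x,y\}$ survives, so $d(z) \leq 3 \leq t$.

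For (3), note that $x$ and $y$ each have a neighbor outside $D$. For every edge $e \notin E(D)$, the graph $G - e$ has a coloring, in which $x$ and $y$ agree. Hence $x$ and $y$ have no common neighbor outside $D$, and $G' - e$ is colorable. The three assertions follow.
\end{proof}

\section{Proving the bound}
Suppose $G$ is critical and $H$ is an independent set containing all its high vertices. Lemma \ref{Kernel} with $A = H$, $Y = V(G) \setminus H$ and $J = \emptyset$ gives
\begin{equation}\label{order}
|G| \geq t|H| + 1.
\end{equation}
We show that coming close to equality forces a diamond. For the induction it is important that $H$ may contain low vertices too.

\begin{thm}\label{Stability}
Let $G$ be critical and let $H$ be an independent set containing all its high vertices. If $|G| \leq t|H| + t - 2$, then $G = K_{t+1}$ or $G$ has a diamond with both ends in $H$.
\end{thm}
\begin{proof}
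Take a counterexample with the fewest vertices. Put $V = V(G)$ and $L = V \setminus H$. For $v \in L$ let $H(v) = N(v) \cap H$, and let $L_i = \{v \in L : |H(v)| = i\}$. A vertex of $L_i$ has $t-i$ neighbors in $L$. A \emph{piece} is a component $T$ of $G[L]$, and $N(T)$ is its set of neighbors in $H$.

A coloring $\phi$ of $H$ extends to a piece $T$ if either
\begin{enumerate}
\item[(i)] some $u \in T$ has two neighbors in $H$ of the same color, or
\item[(ii)] $T$ has an edge $uv$ with $T - v$ connected and $\phi(H(u)) \not\subseteq \phi(H(v))$.
\end{enumerate}
In case (i), color $T$ greedily in order of decreasing distance from $u$. In case (ii), first give $v$ a color from $\phi(H(u)) \setminus \phi(H(v))$ and then do the same in $T - v$.

For $U \subseteq V$ put
\[\sigma(U) = |U \cap L| - (t-1)|U \cap H|.\]
This function is additive over disjoint sets, and $\sigma(V) \leq t-2$ by hypothesis. Call $R \subseteq V$ \emph{closed} if $N(v) \subseteq R$ for all $v \in R \cap L$. Unions of closed sets are closed.

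\begin{claim}\label{Upper}
If $R$ is closed, then $\sigma(R) \leq t-2$. If in addition $J \subseteq L \setminus R$ is a nonempty independent set with $H(v) \subseteq R$ for all $v \in J$, then
\[\sigma(R) + \sum_{v \in J} (t - |H(v)|) \leq t-3.\]
\end{claim}

We may assume $R \neq V$. Apply Lemma \ref{Kernel} with $A = H \setminus R$ and $Y = L \setminus R$, taking $J = \emptyset$ for the first assertion. Since $R$ is closed, $Y$ contains every neighbor in $L$ of a vertex outside $R$. So $\sigma(V \setminus R) > \sum_{v \in J}(t - |H(v)|)$, which proves the claim.

\begin{claim}\label{Ones}
$L_0$ is empty, and two vertices of $L_1$ with the same neighbor in $H$ are adjacent.
\end{claim}

Otherwise Claim \ref{Upper} fails with $R = \emptyset$ and $J$ a vertex of $L_0$, or with $R$ the common neighbor and $J$ the two vertices.

\medskip
Call a piece a \emph{link} if it lies in $L_1$. A link is $(t-1)$-regular, so it has at least $t$ vertices, and by Gallai's theorem it is a clique or an odd cycle. By Claim \ref{Ones}, distinct links have disjoint neighborhoods. Each link $T$ has $|N(T)| \geq 2$, as otherwise Claim \ref{Ones} makes $T \cup N(T)$ a $K_{t+1}$. By (ii), any coloring of $H$ that is not constant on $N(T)$ extends to $T$.

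The next two claims produce closed sets on which $\sigma$ is large. In both, $X$ is a nonempty subset of $H$ and $P$ is a nonempty union of pieces.

\begin{claim}\label{Merge}
Suppose every coloring of $H$ that is constant on $X$ extends to $P$. Then the graph formed from $G - P$ by identifying $X$ to one vertex $z$ has a critical subgraph $W$ containing $z$. For $U = V(W) - z$, the set $U \cup X$ is closed and $\sigma(U) \geq t$.
\end{claim}

The new graph is not colorable, so it has a critical subgraph $W$. Since $G - P$ is colorable, $z \in V(W)$. Each $v \in U \cap L$ has degree at least $t$ in $W$, so all $t$ of its edges survive as distinct edges of $W$. Hence $U \cup X$ is closed. Lemma \ref{Kernel}, applied to $W$ with $A = (U \cap H) + z$, $Y = U \cap L$ and $J = \emptyset$, gives $\sigma(U) > t-1$.

\begin{claim}\label{Rainbow}
Suppose $|X| = 3$ and every coloring of $H$ with three colors on $X$ extends to $P$. Then there is $U \subseteq V \setminus (X \cup P)$ such that $U \cup X$ is closed and $\sigma(U) \geq t-2$. Moreover, $\sigma(U) \geq 2t-3$ if some $y \in U \cap L_1$ has a neighbor in $X$.
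\end{claim}

Adding a triangle on $X$ to $G - P$ gives a graph with a critical subgraph $W$. Put $U = V(W) \setminus X$. As before, $U \cup X$ is closed. Since $W$ uses a new edge, it contains at least two vertices of $X$. Let $x$ be one of them, and apply Lemma \ref{Kernel} to $W$ with $A = (U \cap H) + x$, $Y = U \cap L$ and $J = \emptyset$. In $W$ the vertex $x$ has at most two neighbors outside $Y$, so $\sigma(U) > t-3$. Given $y$, choose $x$ nonadjacent to $y$ and take $J = \{y\}$ to get $\sigma(U) > (t-3) + (t-1)$.

\begin{claim}\label{Pairs}
For every $v \in L_2$ there is a link $S$ with $N(S) = H(v)$.
\end{claim}

Let $\Gamma$ be the simple graph on $H$ whose edges are the sets $H(v)$ with $v \in L_2$. Given an edge $ab = H(v)$, apply Claim \ref{Merge} with $X = \{a,b\}$ and $P$ the piece containing $v$; this is allowed by (i). Claim \ref{Upper} with $R = U \cup X$ and $J = \{v\}$ gives $\sigma(U) - (t-1) \leq t-2$. This says that $W$ and $H' = (U \cap H) + z$ satisfy the hypotheses of the theorem. Since $|W| < |G|$, there are two possibilities.

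If $W = K_{t+1}$, then $U$ is a link with neighborhood $\{a,b\}$. Otherwise $W$ has a diamond with ends in $H'$, and its other vertices form a piece $T = K_{t-1}$ of $G$. As $G$ has no diamond with both ends in $H$, the ends are $z$ and some $w \in H \setminus X$. Each vertex of $T$ is adjacent in $G$ to $w$ and to exactly one of $a,b$, and for the same reason both $a$ and $b$ occur. We call such a piece a \emph{fork} with base $ab$ and apex $w$. Note that $abw$ is then a triangle of $\Gamma$.

So for each $e \in E(\Gamma)$ we can choose a piece $T_e$ that is a link with neighborhood $e$ or a fork with base $e$. These pieces are distinct, since $T_e$ determines $e$. For a component $C$ of $\Gamma$, the set $V(C) \cup \bigcup_{e \in E(C)} T_e$ is closed and has $\sigma \geq (t-1)(\size{C} - |C|)$. By Claim \ref{Upper} we have $\size{C} \leq |C|$, so $C$ has at most one cycle.

Suppose some $T_{ab}$ is a fork, with apex $w$. Put $X = \{a,b,w\}$ and $P = T_{ab} \cup T_{aw} \cup T_{bw}$. Since $abw$ is the only triangle in its component of $\Gamma$, the set $X \cup P$ is closed. If all three pieces are forks, then $\sigma(X \cup P) = 0$, and Claim \ref{Merge} applies by (i). If not, then $\sigma(X \cup P) \geq 1$, and Claim \ref{Rainbow} applies by (ii). Either way we get a closed set $X \cup P \cup U$ with $\sigma \geq t-1$, contrary to Claim \ref{Upper}. So every $T_e$ is a link.

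\begin{claim}\label{Private}
Let $uv$ be an edge of a piece $T$ with $v \in L_2$ and $T - v$ connected, and let $c \in H(u) \setminus H(v)$. Then every neighbor of $c$ in $L_1 \cup L_2$ lies in $L_1 \cap N(v)$.
\end{claim}

Suppose $c$ has a neighbor $y \in L_1$ not adjacent to $v$. Let $S$ be a link with $N(S) = H(v)$. By (ii), Claim \ref{Rainbow} applies with $X = H(v) + c$ and $P = S \cup T$. For the resulting $U$, the set $R = X \cup S \cup U$ is closed, avoids $v$, and has
\[\sigma(R) \geq \sigma(U) + t - 3(t-1) = \sigma(U) - (2t-3).\]
If $y \in U$, then $\sigma(R) \geq 0$, and Claim \ref{Upper} fails for $J = \{v\}$. If $y \notin U$, then $y \notin R$ because $c \notin N(S)$. In this case $\sigma(R) \geq 1-t$, and Claim \ref{Upper} fails for $J = \{v,y\}$.

So all neighbors of $c$ in $L_1$ are adjacent to $v$. In particular, $c$ has no neighbor in a link, and by Claim \ref{Pairs} it has none in $L_2$.

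\begin{claim}\label{Free}
Every piece $T \subseteq L_1 \cup L_2$ other than a link has a vertex $u_T$ with a neighbor $c_T \in H$ whose only neighbor in $L_1 \cup L_2$ is $u_T$.
\end{claim}

First suppose $T$ has no cutvertex. By Gallai's theorem $T$ is regular, so $T \subseteq L_2$. By Claim \ref{Private}, adjacent vertices of $T$ have the same neighbors in $H$. Hence $|N(T)| = 2$, and $N(T) = N(S)$ for a link $S$. Since $T \cup N(T)$ is not a diamond, $T$ has nonadjacent vertices $v$ and $v'$. The closed set $R = S \cup N(S)$ has $\sigma(R) \geq 2-t$, so Claim \ref{Upper} fails for $J = \{v,v'\}$.

Thus $T$ has an endblock $Q$ with cutvertex $u$. Since $Q$ is regular, $u$ has larger degree in $T$ than the other vertices of $Q$. So $u \in L_1$ and $Q - u \subseteq L_2$. Let $H(u) = \{c\}$ and let $v$ be a neighbor of $u$ in $Q$. By Claim \ref{Ones}, $c$ has no neighbor in a link, so $c \notin H(v)$ by Claim \ref{Pairs}. Now Claim \ref{Private} applies, and $L_1 \cap N(v) = \{u\}$. Take $u_T = u$ and $c_T = c$.

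\medskip
We can now color $G$. The links have disjoint neighborhoods of size at least two, and these avoid the vertices $c_T$. So we can color the vertices of $H$ other than the $c_T$ with $1$ and $2$ so that both colors appear on the neighborhood of each link. For each piece $T$ as in Claim \ref{Free}, the only edge from $T$ to an uncolored vertex of $H$ is $u_Tc_T$. Color $T$ greedily in order of decreasing distance from $u_T$, and then give $c_T$ a color in $\{1,2\}$ different from that of $u_T$.

All of $H$ is now colored with $1$ and $2$. The coloring extends to the links by (ii). Every remaining piece has a vertex with at least three neighbors in $H$, so the coloring extends to it by (i). This is impossible, as $G$ is critical.
\end{proof}

This yields an inequality for critical graphs that needs no hypothesis on $\Delta$ or $\Delta_2$.

\begin{thm}\label{Excess}
Let $t \geq 4$, let $G$ be critical but not an Ore graph, and let $H \subseteq V(G)$ contain all high vertices. Then $\ex(G) > (t-2)(|H| - \size{G[H]})$.
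\end{thm}
\begin{proof}
Composing $G$ with $K_{t+1}$ at an edge of $G[H]$ gives a critical graph with $t$ new vertices, all low, and raises both sides by $t-2$. By the equality case of Lemma \ref{KY}, the result is not an Ore graph. So it suffices to treat independent $H$.

Take a smallest counterexample with $H$ independent. By Lemma \ref{KY},
\[(t-2)(|G| - t + 1) < t\ex(G) \leq t(t-2)|H|,\]
so $|G| \leq t|H| + t - 2$. Theorem \ref{Stability} gives a diamond with both ends in $H$. By Lemma \ref{Contract}, contracting it gives a critical graph $G'$, and $G$ is a composition of $K_{t+1}$ with $G'$. So $G'$ is not an Ore graph. The image of $H$ is an independent set of size $|H|-1$ containing the high vertices of $G'$, and the excess has dropped by $t-2$. Thus $G'$ is a smaller counterexample.
\end{proof}

\begin{cor}\label{Tame}
Every tame critical graph is an Ore graph.
\end{cor}
\begin{proof}
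A tame critical graph with $h$ high vertices has excess at most $(t-2)h$, so Theorem \ref{Excess} settles $t \geq 4$. If $t = 3$, then $d(x) + d(y) \leq 7$ for each edge $xy$, and Postle \cite{Postle} proved that every $4$-critical graph with this property is a $4$-Ore graph.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Let $t$ be the right side. Then $t \geq 3$, and the graph is tame and contains no Ore graph. By Corollary \ref{Tame} it has no critical subgraph, so it is colorable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Small}]
By Corollary \ref{Tame} there is an Ore subgraph $G$, built from $m$ copies of $K_{t+1}$, say. Then $|G| = mt+1$ and $\ex(G) = (t-2)(m-1)$. Suppose $m \geq 2$. Then $G$ has at least one high vertex, and at most $m$ by \eqref{order}. Hence $(t-2)(m-1) \leq (t-2-s)m$, that is, $ms \leq t-2$.
\end{proof}

\section{Listing the exceptions}

\begin{lem}\label{Avoid}
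Let $G \neq K_{t+1}$ be tame and critical, and let $z$ be a low vertex with no high neighbor. Then $G$ has a diamond avoiding $z$.
\end{lem}
\begin{proof}
We use induction on $|G|$. Let $H$ be the set of high vertices. Since $\ex(G) \leq (t-2)|H|$, Lemma \ref{KY} gives $|G| \leq t(|H|+1) + 1$. By Theorem \ref{Stability} there is a diamond with both ends in the independent set $H + z$. We are done unless its ends are $z$ and some $y \in H$.

Contract this diamond to get a tame critical graph $G'$ with new vertex $z'$. Outside the diamond, $z$ has one neighbor and $y$ has at most $t-1$. So $y$ has exactly $t-1$, and $z'$ is low with no high neighbor. If $G' = K_{t+1}$, then $y$ and $G' - z'$ form the required diamond. Otherwise $G'$ has a diamond avoiding $z'$, and this is also a diamond of $G$.
\end{proof}

\begin{lem}\label{NoDiamond}
A tame critical graph $G$ without a diamond is $K_{t+1}$ or some $S_{t,a}$.
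\end{lem}
\begin{proof}
Every Ore graph can be obtained from $K = K_{t+1}$ by choosing $F \subseteq E(K)$ and composing at each $f \in F$ with an Ore graph $G_f$, split at a vertex $z_f$ (compare \cite[Proposition 3.1]{GLP}). Indeed, when a graph of this form is composed with another Ore graph, the deleted edge either lies in $K$ and is added to $F$, or comes from some $G_f$, which absorbs the composition.

By Corollary \ref{Tame}, $G$ has this form. Assume $G \neq K_{t+1}$. Then $|F| \geq 2$, since $|F| = 1$ would leave a diamond on $V(K)$. Let $Y$ be the set of vertices of $K$ that are high in $G$. Then
\[(t-2)|F| \leq \sum_{f \in F} \bigl(d_{G_f}(z_f) - 2\bigr) = \sum_{v \in V(K)} \bigl(d_G(v) - t\bigr) \leq (t-2)|Y|.\]
Also, $F$ contains every edge of $K[Y]$, because $Y$ is independent in $G$. Hence $|F| = |Y| \in \{2,3\}$, and equality holds throughout. So each $z_f$ has degree $t$ in $G_f$, and each vertex of $Y$ has degree $2t-2$ in $G$.

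Let $f = xy$ with $x,y \in Y$. Then $G_f$ is tame and $z_f$ has no high neighbor. A diamond of $G_f$ avoiding $z_f$ would be a diamond of $G$, so $G_f = K_{t+1}$ by Lemma \ref{Avoid}. Neither $x$ nor $y$ has $t-1$ neighbors in $G_f - z_f$, as this would also give a diamond. So each has at least two.

If $|Y| = 2$, then $F$ has an edge $g$ with a low end. That end has just one neighbor in $G_g - z_g$, so the other end has $t-1$. The latter is therefore in $Y$ and has degree at least $t + (t-2) + 1$, which is too large. So $|Y| = 3$ and $F = E(K[Y])$. Since all vertices of $Y$ have degree $2t-2$, we get $G = S_{t,a}$ for some $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{List}]
The graphs $S_{t,a}$ are Ore graphs, and so are expansions of Ore graphs. So the listed graphs are critical. Conversely, given a tame critical graph, contract diamonds until none is left, and apply Lemmas \ref{Contract} and \ref{NoDiamond}.
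\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{Dichotomy}]
Let $G$ be tame. If $G$ contains $K_{t+1}$, then it is not colorable. Otherwise, if it contains $K_{t+1}$ less an edge, contract that subgraph and start again. By Lemma \ref{Contract}, this gives a smaller tame graph with the same answer. If $G$ contains neither, then by Lemma \ref{NoDiamond} it is colorable unless it contains some $S_{t,a}$.

These tests take polynomial time. In a tame graph, the vertex set of any $K_{t+1}$, or of any $K_{t+1}$ less an edge, is the closed neighborhood of a low vertex. Any copy of $S_{t,a}$ is a whole component, since each of its vertices has degree $2t-2$, or has degree $t$ and a high neighbor. Such a component is recognized by deleting its three high vertices and inspecting the four cliques that remain.
\end{proof}

\section{A matching construction}
Starting from any graph, carry out the following steps.
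\begin{enumerate}
\item While there is an edge $xy$ between high vertices, compose with $K_{t+1}$ at $xy$. This replaces $xy$ by a $K_t$ of low vertices, which can be colored exactly when $x$ and $y$ have different colors.
\item While there is a vertex $v$ of degree $d \geq 2t$, expand $v$, giving $t$ of its neighbors to the first half. The halves get degrees $2t-1$ and $d-1$, and all their neighbors are low.
\end{enumerate}
The resulting graph has $\Delta_2 \leq t$ and $\Delta \leq 2t-1$, and it is colorable if and only if the original graph is. Each step adds $t$ vertices, and for fixed $t$ the number of steps is at most linear in the number of edges. Since $t$-colorability is NP-complete \cite{GJS}, this finishes the proof of Theorem \ref{Dichotomy}.

The steps can also be made to preserve criticality. For (1) this is automatic, since a split $K_{t+1}$ is colorable. For (2), let $u$ be a neighbor of $v$ in the current critical graph $G$, and color $G - uv$. Two of the other neighbors of $v$ get the same color. Include these two and $u$ among the $t$ neighbors of the first half. Then the first half sees at most $t-1$ colors, and the second half can keep the color of $v$. So the split graph is colorable, and the expansion is critical.

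Now start from the join of $K_{t-2}$ and $C_5$, which is critical and has $t+3$ vertices. We obtain a critical graph with $\Delta_2 \leq t$ and $\Delta \leq 2t-1$ whose order is $3$ modulo $t$. Ore graphs have order $1$ modulo $t$, so this graph has $\omega^* \leq t$. Adding a disjoint star makes $\Delta$ equal to $2t-1$ or $2t$, as we please, and then
\[\chi = t+1 = \ceil{\frac{\Delta}{2}} + 1 > \max\{\omega^*, \Delta_2\}.\]
So the Main Theorem is sharp for every $\Delta \geq 5$.

The proof of Theorem \ref{Stability} relies on all vertices having the same colors available. We do not know whether the Main Theorem holds for the list chromatic number.

\end{document}
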